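\documentclass[amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Sterile Neutrino Dark Matter in $CPT$-Symmetric Cosmologies:\\ Exact Spectrum and a Lower Bound on the Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve for the gravitational production of a sterile neutrino in the least excited $CPT$-invariant vacuum of a universe that starts as $a\propto\tau^N$ with $N>1$. The spectrum is given exactly by a product over the energy levels of an anharmonic oscillator. For every odd $N\geq3$, exact sum rules bound the number density from above and below in closed form. The dark matter mass then depends only on $N$ and on the temperature at which radiation domination begins, with a coefficient that we fix to within $13\%$ for $N=3,5,7$ and $N\to\infty$. This replaces an earlier formula containing an arbitrary parameter. We also prove that any history with equation of state $w\leq1/3$, however many phases it has, requires a mass of at least $0.317$ times the radiation-dominated value, or $1.5\times10^8$ GeV. The lighter masses previously associated with these cosmologies are excluded.
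\end{abstract}

\maketitle

\section{Introduction}

The particle that makes up the dark matter (DM) has not been identified. A right-handed, or sterile, neutrino is an economical candidate, since such states can also account for neutrino masses and for the baryon asymmetry \cite{Boyarsky}. If it is decoupled enough to be long lived, however, some mechanism other than thermal freeze-out must produce it.

Refs.~\cite{BFT1,BFT2} proposed that the universe is $CPT$ symmetric about the big bang. The least excited $CPT$-invariant vacuum then contains particles according to a late observer. For radiation domination, where the scale factor is linear in conformal time, $a\propto\tau$, these particles are the DM if their mass is $4.8\times10^8$ GeV. Later work has constructed other invariant states \cite{Nadal} and added production by graviton exchange \cite{BTV}, in both cases for radiation domination.

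Duran, Morrison and Profumo \cite{DMP} observed that $a\propto\tau^N$ has the same symmetry for any odd $N$. From a WKB approximation they obtained a Gaussian Bogoliubov coefficient and the mass
\begin{equation}\label{eq:DMP}
M=4.8\times10^8\left(\frac{2N}{N+1}\right)^{3/5}\xi^{-3(N-1)/5}\ {\rm GeV},\qquad \xi=\frac{\tau_0}{\tau_1},
\end{equation}
and they concluded that $M$ may lie anywhere from the electroweak to the Planck scale. Here $\tau_1$ marks the onset of radiation domination, and $\tau_0$ is the arbitrary lower limit of a phase integral. Changing $\tau_0$ only multiplies the modes by phases, so the true abundance cannot depend on it.

Some information on the true abundance is available from other settings. Fermions are mostly created when the Hubble rate is $H\sim M$, with density $n\sim M^3$ \cite{KT,Chung}. Ref.~\cite{KLP} applied this estimate to sterile neutrinos after inflation, and treated the case $a\propto\tau^2$ numerically. The mode equation for $a\propto\tau^N$ is also a nonlinear Landau--Zener problem, for which Ref.~\cite{VS} gave numerical results and an oscillating near-adiabatic approximation. Related methods are used in cosmology \cite{HLL}. To our knowledge, neither the exact spectrum nor a controlled value of the abundance has been given for $N>1$.

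Here we derive the exact spectrum, Eq.~(\ref{eq:exact}), and bound its integral on both sides, Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}). This yields a mass formula with no arbitrary parameter, Eq.~(\ref{eq:mass}). We then drop the power-law assumption and prove a lower bound on the mass for general expansion histories, Eq.~(\ref{eq:floor}). We borrow three techniques: spectral determinants of anharmonic oscillators \cite{Voros,DDT,Watkins}, trace identities of Zakharov--Shabat type \cite{ZS}, and superadiabatic frames \cite{Berry}. Trace identities of the Korteweg--de Vries equation were recently applied to the production of scalar and tensor perturbations in Ref.~\cite{AS}.

Sec.~\ref{sec:vacuum} recalls the vacuum and its relation to the DM mass. Sec.~\ref{sec:spectrum} gives the spectrum, sec.~\ref{sec:density} the number density, and sec.~\ref{sec:mass} the mass. Sec.~\ref{sec:floor} treats general histories, and sec.~\ref{sec:conclusions} discusses the results and their limits.

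\section{Sterile Neutrino Dark Matter from the $CPT$-Symmetric Vacuum}\label{sec:vacuum}

Consider a free Majorana fermion of mass $M$ in a flat universe with $a(-\tau)=-a(\tau)$, and let $\mu=Ma$. For each helicity and comoving momentum $p$, the Dirac equation reduces to
\begin{equation}\label{eq:dirac}
i\psi'=(p\sigma_1+\mu\sigma_3)\psi,\qquad |\psi_1|^2+|\psi_2|^2=1 .
\end{equation}
The unit vector $\bm b=\psi^\dagger\bm\sigma\psi$ rotates according to
\begin{equation}\label{eq:bloch}
\bm b'=2\omega\,\bm e\times\bm b,\qquad \bm e=(p,0,\mu)/\omega,\qquad \omega=\sqrt{p^2+\mu^2}.
\end{equation}
A vacuum is specified by the vector of its positive-frequency mode. The occupation number of one vacuum relative to another is $|\bm b-\tilde{\bm b}|^2/4$, which is independent of time. From now on $\psi$ and $\bm b$ refer to the outgoing vacuum, for which $\bm b-\bm e\to0$ as $\tau\to+\infty$.

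Since $\mu$ is odd, Eq.~(\ref{eq:bloch}) is invariant under $(\tau,b_3)\to(-\tau,-b_3)$. This is the action of $CPT$, and it exchanges the outgoing and ingoing vacua. The in-out Bogoliubov coefficients are therefore
\begin{equation}\label{eq:alpha}
|\beta|=|b_3(0)|,\qquad |\alpha|=\sqrt{1-|\beta|^2}=2|\psi_1(0)\psi_2(0)| .
\end{equation}
The invariant vacua are those whose vector lies on the equator at $\tau=0$. The least excited one is the point of the equator nearest to $\bm b(0)$. Its occupation number $f$ and number density $n$ are those of Ref.~\cite{BFT2}:
\begin{equation}\label{eq:f}
f(p)=\frac{1-|\alpha|}{2},\qquad a^3n=\frac{J}{\pi^2},\qquad J=\int_0^\infty p^2f\,dp .
\end{equation}

As in Ref.~\cite{DMP}, we take the universe to be radiation dominated after a time $\tau_1$. From then on $\mu'=Ma^2H$ is a constant $\gamma$, and entropy is conserved. We assume nothing about entropy before $\tau_1$. The yield is
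\begin{equation}
\frac ns=\frac{J}{\pi^2\gamma^{3/2}}\,M^{3/2}\,\frac{H^{3/2}}{s},
\end{equation}
where $H^{3/2}/s\propto g_*^{-1/4}$ depends only on the number of relativistic degrees of freedom at $\tau_1$. For pure radiation, Ref.~\cite{BFT2} found $|\beta|^2=e^{-\pi p^2/\gamma}$ and $J=j_1\gamma^{3/2}$, with $j_1=0.01276\sqrt\pi=0.02262$. The observed DM density fixes $Mn/s$, so in any history
\begin{equation}\label{eq:relic}
M=M_0\left(\frac{j_1\gamma^{3/2}}{J}\right)^{2/5},\qquad M_0=4.8\times10^8\left(\frac{g_*}{106.75}\right)^{1/10}{\rm GeV}.
\end{equation}
We quote all numbers for $g_*=106.75$.

\section{Sterile Neutrino Spectrum in Power-Law Cosmologies}\label{sec:spectrum}

Choose units in which $\mu=\tau^N$ for $\tau>0$. In this section $N>1$ may be any real number. The transition to radiation is restored in sec.~\ref{sec:mass}. Define
\begin{equation}
\nu=\frac{N+1}{N},\qquad \delta=\frac{\pi}{2(N+1)},\qquad x=e^{i\delta}\tau,\qquad q=ie^{-i\delta}p,\qquad S(x)=\frac{x^{N+1}}{N+1}.
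\end{equation}
Eq.~(\ref{eq:dirac}) becomes
\begin{equation}\label{eq:rot}
\partial_x\psi=-(x^N\sigma_3+q\sigma_1)\psi .
\end{equation}
For any complex $q$, define the solution that decays along the positive $x$ axis by
\begin{equation}
e^{S}\psi_1=1+q\int_x^\infty e^{S}\psi_2\,dx',\qquad e^{-S}\psi_2=q\int_x^\infty e^{-S}\psi_1\,dx' .
\end{equation}
Eliminating $\psi_2$ gives a Volterra equation for $e^S\psi_1$. Its kernel is positive and at most $\int_0^{x'}e^{2S(x'')-2S(x')}dx''=O(x'^{-N})$, which is integrable, so the iteration converges for all $q$. Thus $\psi_1(0)=1+\dots$ and $\psi_2(0)/q=c+\dots$ are entire functions of $q^2$ with positive Taylor coefficients, where
\begin{equation}
c=\int_0^\infty e^{-2S}dx=\left(\frac{N+1}{2}\right)^{\frac1{N+1}}\Gamma\!\left(\frac{N+2}{N+1}\right).
\end{equation}

By the Liouville--Green theorem \cite{Olver}, the asymptotic forms $\psi_1\sim e^{-S}$ and $\psi_2\sim qe^{-S}/(2x^N)$ of the decaying solution hold throughout $|\arg x|<3\delta$. This sector contains the physical ray $\arg x=\delta$, on which $S=i\tau^{N+1}/(N+1)$. For real $p$, our solution is therefore the normalized outgoing mode.

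We next bound the growth in $q$. The ratio $m=\psi_2/\psi_1$ obeys $\partial_xm=2x^Nm-q(1-m^2)$. As long as it is finite on $[x,\infty)$,
\begin{equation}\label{eq:m}
m(x)=q\int_x^\infty e^{2S(x)-2S(x')}(1-m^2)\,dx' .
\end{equation}
The total weight $K(x)=\int_x^\infty e^{2S(x)-2S(x')}dx'$ satisfies
\begin{equation}\label{eq:K}
K\leq\frac1{2x^N},\qquad \partial_xK=2x^NK-1\leq0,\qquad K(0)=c,
\end{equation}
where the first inequality follows from the convexity of $S$. For $q>0$ we have $0<m\leq1$, since a solution above $1$ keeps growing and cannot vanish at infinity. Hence
\begin{equation}
\ln\psi_1(0)=q\int_0^\infty m\,dx\leq q\int_0^\infty\min\left(1,\frac{q}{2x^N}\right)dx=O(q^\nu).
\end{equation}
Both entire functions thus have order at most $\nu/2<1$ in $q^2$. By Hadamard's theorem they are fixed by their zeros and their values at the origin.

To locate the zeros, note that Eq.~(\ref{eq:rot}) gives $\partial_x\psi_2(0)=-q\psi_1(0)$ and
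\begin{equation}\label{eq:osc}
\mathcal H\psi_2=-q^2\psi_2,\qquad \mathcal H=-\partial_x^2+|x|^{2N}+N|x|^{N-1}.
\end{equation}
Let $0<E_1<E_2<\dots$ be the eigenvalues of $\mathcal H$ on the real line. Then $\psi_1(0)$ vanishes when $-q^2$ is the energy of an even state, and $\psi_2(0)/q$ when it is the energy of an odd state. These zeros are simple, as in any such Sturm--Liouville problem, so
\begin{equation}\label{eq:products}
\psi_1(0)=\prod_{k\ {\rm odd}}\left(1+\frac{q^2}{E_k}\right),\qquad \psi_2(0)=cq\prod_{k\ {\rm even}}\left(1+\frac{q^2}{E_k}\right).
\end{equation}
Inserting this in Eqs.~(\ref{eq:alpha}) and (\ref{eq:f}) gives the exact spectrum,
\begin{equation}\label{eq:exact}
f(p)=\frac12-cp\prod_{k=1}^\infty\left(1-2\cos\frac{\pi}{N+1}\,\frac{p^2}{E_k}+\frac{p^4}{E_k^2}\right)^{1/2}.
\end{equation}

Note that $b_3(0)=2|\psi_1(0)|^2-1$ extends to an entire function of $p$ of order at most $\nu<2$. The coefficient $\beta$ is therefore not a Gaussian of any width, and no choice of $\xi$ makes the spectrum of Ref.~\cite{DMP} correct. Eq.~(\ref{eq:products}) also gives the spectrum $\frac12|\psi_1(0)-\psi_2(0)|^2$ of a field that starts in the massless vacuum, which for $N=2$ is the problem treated numerically in Ref.~\cite{KLP}.

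\section{Sterile Neutrino Number Density}\label{sec:density}

Let $J_N$ be the value of $J$ for the spectrum (\ref{eq:exact}). We now bound it, for odd $N\geq3$, without computing any $E_k$. We first bound $|\alpha|$ at each momentum, then find exact moments of
\begin{equation}
L(p)=-\ln|\alpha|\geq0,
\end{equation}
and finally combine the two.

\subsection{Bounds at fixed momentum}

Put $p_c=1/(2c)$ and $p_0=p_c/\sin\delta$. The function $\bar m(x)=\sup_{x'\geq x}|m(x')|$ is continuous and vanishes at infinity. By Eqs.~(\ref{eq:m}) and (\ref{eq:K}) it obeys $2\bar m/(1+\bar m^2)\leq p/p_c$. For $p<p_c$ it can never reach $1$, and so $|\alpha|=2|m(0)|/(1+|m(0)|^2)\leq p/p_c$.

For a bound in the other direction, let $r={\rm Re}\,q=p\sin\delta$, $U=2{\rm Re}(\psi_1^*\psi_2)$ and $V=|\psi_1|^2+|\psi_2|^2$. Along the positive $x$ axis,
\begin{equation}
\partial_xU=-2rV,\qquad \partial_xV=-2rU-2x^N(|\psi_1|^2-|\psi_2|^2).
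\end{equation}
Since $U$ vanishes at infinity, $U>0$. Using $|\psi_1|^2-|\psi_2|^2\leq\sqrt{V^2-U^2}$, we find that $Z=U/\sqrt{V^2-U^2}$ obeys, wherever it is finite,
\begin{equation}
\partial_xZ\leq2\sqrt{1+Z^2}\,(x^NZ-r).
\end{equation}
Suppose $Z<2rK$ at some point. There $x^NZ-r<0$ by Eq.~(\ref{eq:K}), and so $\partial_x(Z-2rK)\leq2x^N(Z-2rK)$. The difference would stay negative and tend to $-\infty$, which is impossible because $Z>0$ and $K\leq c$. Hence $Z(0)\geq2rc=p/p_0$. Since $V(0)=1$ and $|\alpha|\geq U(0)$, we conclude that
\begin{equation}\label{eq:pointwise}
\left(1+\frac{p_0^2}{p^2}\right)^{-1/2}\leq|\alpha|\leq\min\left(1,\frac p{p_c}\right).
\end{equation}

\subsection{Sum rules}

Let $\mathcal A(q)=2\psi_1(0)\psi_2(0)$, and take $q>0$ for the moment. For odd $N$, Eq.~(\ref{eq:rot}) extends to the whole real line, where $\sigma_3\psi(-x)$ is a second solution. Constancy of the Wronskian gives
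\begin{equation}\label{eq:wronskian}
\mathcal A=\psi_1(-x)\psi_2(x)+\psi_2(-x)\psi_1(x).
\end{equation}
Introduce
\begin{equation}
z=q^\nu,\qquad x=q^{1/N}y,\qquad \Omega=\sqrt{1+y^{2N}},\qquad \cot\vartheta=y^N,\qquad d\ell=-2\Omega\,dy,
\end{equation}
so that $\vartheta$ increases from $0$ to $\pi$ with $\ell$. Write $\psi=R\,\big(\cos\frac{\vartheta-\chi}2,\ \sin\frac{\vartheta-\chi}2\big)$. With a dot denoting $d/d\ell$, Eq.~(\ref{eq:rot}) reads
\begin{equation}\label{eq:chi}
\frac{\dot R}{R}=\frac z2\cos\chi,\qquad \dot\chi=2h-z\sin\chi,\qquad h=\frac{\dot\vartheta}2=\frac{Ny^{N-1}}{4\Omega^3}.
\end{equation}
The function $h(\ell)$ is independent of $z$. It is nonnegative, smooth and integrable, and its derivatives are bounded and vanish at both ends.

The angle $\chi$ starts from $0$ at $\ell=-\infty$ and stays nonnegative. It also stays away from $\pi$, because $\vartheta-\chi$ increases. As $h\to0$ it therefore returns to $0$. Sending $x\to\infty$ in Eq.~(\ref{eq:wronskian}) gives $\mathcal A=\lim R(y)R(-y)$, where $\ln R(y)=-zy^{N+1}/(N+1)+o(1)$. Integrating the equation for $R$, we find
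\begin{equation}\label{eq:G}
\ln\mathcal A=\kappa z-G(z),\qquad \kappa=\int(\Omega-|y|^N)\,dy,\qquad G=\frac z2\int(1-\cos\chi)\,d\ell=\int ht\,d\ell ,
\end{equation}
with $t=\tan(\chi/2)$ and all integrals over the real line. The last step uses $z(1-\cos\chi)=t(2h-\dot\chi)$.

In terms of $t$, Eq.~(\ref{eq:chi}) is $zt=h(1+t^2)-\dot t$, so $t=O(1/z)$ uniformly at large $z$. The coefficients of the expansion $t\sim\sum t_kz^{-k}$ are
\begin{equation}
t_1=h,\quad t_2=-\dot h,\quad t_3=\ddot h+h^3,\quad t_4=-h^{(3)}-5h^2\dot h,\quad t_5=h^{(4)}+7h^2\ddot h+11h\dot h^2+2h^5 .
\end{equation}
The remainder $\Delta$ after five terms vanishes at $\ell=-\infty$ and obeys $\dot\Delta=-[z+O(1/z)]\Delta+O(z^{-5})$. It is thus uniformly $O(z^{-6})$. Integrating by parts, we get $G=G_1/z-G_3/z^3+G_5/z^5+O(z^{-6})$, with
\begin{equation}\label{eq:Gk}
G_1=\int h^2d\ell,\qquad G_3=\int(\dot h^2-h^4)\,d\ell,\qquad G_5=\int(\ddot h^2-10h^2\dot h^2+2h^6)\,d\ell .
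\end{equation}

Now continue $G=\kappa z-\ln\mathcal A$ to the half-plane ${\rm Re}\,z\geq0$, which is the sector $|\arg q|\leq\pi/2-\delta$. By Eq.~(\ref{eq:products}), the only zero of $\mathcal A$ there is at the origin. The boundary $z=\pm iu$ corresponds to physical momenta, with $u=p^\nu$, and on it ${\rm Re}\,G=L$. So $|e^{-G}|\leq1$ on the imaginary axis, and Eq.~(\ref{eq:G}) gives the same on the positive real axis. Moreover $|\mathcal A(q)|\leq\mathcal A(|q|)\leq e^{\kappa|z|}$. The Phragm\'en--Lindel\"of principle, applied in each quadrant, then gives ${\rm Re}\,G\geq0$ throughout.

A nonnegative harmonic function is the Poisson integral of a boundary measure. That measure has no point mass at the origin, where the singularity is logarithmic, and none at infinity, since $G\to0$ along the real axis. Therefore, for $z>0$,
\begin{equation}
G(z)=\frac2\pi\int_0^\infty\frac{z\,L}{z^2+u^2}\,du .
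\end{equation}
Applying monotone convergence in turn to $zG$, to $z^2(G_1-zG)$ and to $z^2[G_3-z^2(G_1-zG)]$ yields the sum rules
\begin{equation}\label{eq:sumrules}
\frac2\pi\int_0^\infty u^{k-1}L\,du=G_k,\qquad k=1,3,5 .
\end{equation}

To evaluate them, let $\eta=1/N$, $\lambda=y^{2N}/\Omega^2$, $D=\lambda(1-\lambda)$ and $X=\frac N2\lambda^{-\eta/2}(1-\lambda)^{(1+\eta)/2}$. For $y>0$ we have $\dot\lambda=-2XD$, $h^2=X^2D/4$, $\dot h=-XP_1h$ and $\ddot h=X^2P_2h$, where
\begin{equation}
P_1=1-\eta-3\lambda,\qquad P_2=(1-\eta)(1-2\eta)-(13-10\eta)\lambda+18\lambda^2 .
\end{equation}
The two signs of $y$ contribute equally, and Eq.~(\ref{eq:Gk}) reduces to Euler beta functions. With $d=\eta+\eta^2$,
\begin{align}
G_1&=\frac14\int_0^1X\,d\lambda=\frac N8\,B\!\left(1-\tfrac\eta2,\tfrac32+\tfrac\eta2\right),\nonumber\\
G_3&=\frac14\int_0^1X^3\left(P_1^2-\tfrac14D\right)d\lambda=\frac{N^3(14-9d)}{1152}\,B\!\left(1-\tfrac{3\eta}2,\tfrac52+\tfrac{3\eta}2\right),\label{eq:closed}\\
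G_5&=\frac14\int_0^1X^5\left(P_2^2-\tfrac52DP_1^2+\tfrac18D^2\right)d\lambda=\frac{N^5(744-1690d+695d^2)}{138240}\,B\!\left(1-\tfrac{5\eta}2,\tfrac72+\tfrac{5\eta}2\right).\nonumber
\end{align}
As a check, the right-hand sides continued to $N=1$ equal $1/6$, $1/45$ and $8/315$. These are the values that Eq.~(\ref{eq:sumrules}) gives for the known radiation spectrum, $L=-\frac12\ln(1-e^{-\pi u})$.

\subsection{Bounds on the density}

We have $J_N=\frac12\int p^2(1-e^{-L})\,dp$ and $p^2dp=u^{2-2\epsilon}du/\nu$, where $\epsilon=3/(2N+2)$.

For the upper bound, write $L=L_0+L_1$ with $L_0=\max[0,\ln(p_c/p)]$. Eq.~(\ref{eq:pointwise}) gives $L_1\geq0$, so $1-e^{-L}\leq1-e^{-L_0}+L_1$. The part involving $L_0$ contributes $p_c^3/24$ to $J_N$. For the rest we use H\"older's inequality, $\int u^{2-2\epsilon}L_1du\leq(\int L_1du)^\epsilon(\int u^2L\,du)^{1-\epsilon}$, together with $\int L_0\,du=p_c^\nu/\nu$. The result is
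\begin{equation}\label{eq:upper}
J_N\leq\frac{p_c^3}{24}+\frac{\pi}{4\nu}\left(G_1-\frac{2p_c^\nu}{\pi\nu}\right)^{\epsilon}G_3^{1-\epsilon}.
\end{equation}

For the lower bound, put $v=u^2$. Eq.~(\ref{eq:pointwise}) gives
\begin{equation}
1-e^{-L}\geq Le^{-L/2}\geq L\,g(v),\qquad g(v)=\left(1+p_0^2v^{-1/\nu}\right)^{-1/4}.
\end{equation}
Thus $J_N\geq\frac{\pi G_3}{4\nu}\langle v^{-\epsilon}g\rangle$, where the average is taken with the probability measure $2u^2L\,du/(\pi G_3)$. The sum rules state that $\langle v\rangle=G_5/G_3$ and $\langle1/v\rangle=G_1/G_3$. Let $\zeta=\min(1,6/N)$, so that $\zeta\leq4\nu\epsilon$, and split
\begin{equation}
\ln(v^{-\epsilon}g)=\left[-\left(\epsilon-\frac\zeta{4\nu}\right)\ln v-\frac\zeta4\ln\left(v^{1/\nu}+p_0^2\right)\right]+(1-\zeta)\ln g .
\end{equation}
The bracket is convex in $v$, and $\ln g$ is convex in $1/v$. Jensen's inequality, applied to the exponential and then to each of these two terms, gives
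\begin{equation}\label{eq:lower}
J_N\geq\frac{\pi G_3}{4\nu}\left(\frac{G_3}{G_5}\right)^{\epsilon}g\!\left(\frac{G_5}{G_3}\right)^{\zeta}g\!\left(\frac{G_3}{G_1}\right)^{1-\zeta}.
\end{equation}
Table~\ref{tab} evaluates both bounds in terms of $j_N=N^{-3/\nu}J_N$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$N$ & $G_1$ & $G_3$ & $G_5$ & $p_c$ & $10^3j_N$ & $C_N$\\ \hline
3 & 0.2875 & 0.2500 & 1.014 & 0.4639 & 6.62--9.68 & 1.62--2.02\\
5 & 0.4489 & 0.8413 & 7.821 & 0.4488 & 5.12--7.32 & 2.12--2.70\\
7 & 0.6136 & 2.071 & 35.77 & 0.4465 & 4.50--6.33 & 2.52--3.24\\
$\to\infty$ & $N/12$ & $7N^3/1440$ & $31N^5/20160$ & $1/2$ & 2.96--3.82 & 5.92--7.63
\end{tabular}
\end{ruledtabular}
\caption{The moments (\ref{eq:closed}), and the ranges that Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) allow for the density coefficient $j_N$ and the mass coefficient $C_N$ of Eq.~(\ref{eq:mass}). For radiation, $10^3j_1=22.6$ and $C_1=1$.}
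\label{tab}
\end{table}

\section{Sterile Neutrino Mass}\label{sec:mass}

We now let $\mu=\tau^N$ hold only up to $\tau_1$, and continue it along its tangent, so that $a$ and $H$ are continuous. Let $H_1$ and $T_1$ be the Hubble rate and the radiation temperature just after $\tau_1$. Since $H/M=\mu'/\mu^2$,
\begin{equation}\label{eq:gamma}
\Lambda\equiv\tau_1^{N+1}=\frac{NM}{H_1},\qquad \gamma=N\tau_1^{N-1}=N^{2/\nu}\left(\frac M{H_1}\right)^{\frac{N-1}{N+1}}.
\end{equation}
We must show that the transition changes $J$ only slightly when $M\gg H_1$.

The evolution (\ref{eq:bloch}) is a rotation. Any trial vector $\bm r(\tau)$ with $\bm r-\bm e\to0$ at late times therefore satisfies
\begin{equation}\label{eq:trial}
|\bm b-\bm r|(\tau)\leq\int_\tau^\infty|\bm r'-2\omega\,\bm e\times\bm r|\,d\tau' .
\end{equation}
If $\bm r$ is a unit vector, the same integral bounds the angle between $\bm b$ and $\bm r$, because it is the length of the path of $\bm r$ in the rotating frame. Let $\tan\theta=\mu/p$, $\bm e_2=(0,1,0)$ and $\bm e_\perp=\bm e\times\bm e_2$. In the basis $(\bm e,\bm e_2,\bm e_\perp)$,
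\begin{equation}\label{eq:defect}
\bm r'-2\omega\,\bm e\times\bm r=\left(r_e'-\theta'r_\perp,\ \ r_2'+2\omega r_\perp,\ \ r_\perp'+\theta'r_e-2\omega r_2\right).
\end{equation}
Define
\begin{equation}\label{eq:phi}
\phi=\frac{\theta'}{2\omega}=\frac{p\mu'}{2\omega^3}.
\end{equation}
For $\bm r=(1-\phi^2/2,\ \phi,\ -\phi'/2\omega)$, the first two components of Eq.~(\ref{eq:defect}) vanish and the third is $-(\phi'/2\omega)'-\omega\phi^3$.

Apply this on $\tau>\tau_1$ to both the matched history and the pure power law, marking the latter with a tilde. The two obey the same equation on $[0,\tau_1]$, so
\begin{equation}
|\bm b-\tilde{\bm b}|(0)\leq\left.\frac{|\phi'-\tilde\phi'|}{2\omega}\right|_{\tau_1^+}+\sum_{\rm both}\int_{\tau_1}^\infty\left|\left(\frac{\phi'}{2\omega}\right)'+\omega\phi^3\right|d\tau=\frac{F_N(k)}{\Lambda^2},\qquad k=\frac p{\tau_1^N}.
\end{equation}
The last form follows by rescaling $\tau$ with $\tau_1$. At small $k$, $F_N=O(k)$. At large $k$ the boundary term is $O(k^{-3})$. The integrals are $O(k^{-2\nu})$ for the power law and $O(k^{-4})$ for the linear branch, as is seen by extending each down to $\mu=0$ and scaling out $k$. Hence $\int k^2F_N^2\,dk$ is finite.

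Now $2\sqrt f$ is the distance from $\bm b(0)$ to the equator, so it differs between the two histories by at most $F_N/\Lambda^2$. The triangle inequality in $L^2(p^2dp)$ gives, at fixed $N$,
\begin{equation}\label{eq:error}
\left|\sqrt J-\sqrt{J_N}\right|=O\!\left(\tau_1^{3N/2}\Lambda^{-2}\right)=O\!\left[(H_1/M)^{\frac{N+4}{2N+2}}\right].
\end{equation}

Let $T_*=1.85\times10^{13}$ GeV be the radiation temperature at which $H=M_0$, so that $H_1=M_0(T_1/T_*)^2$. The next section shows that $M\geq0.317M_0$, so $T_1\ll T_*$ guarantees $M\gg H_1$. Inserting Eqs.~(\ref{eq:gamma}) and (\ref{eq:error}) in Eq.~(\ref{eq:relic}) and solving for $M$, we arrive at
\begin{equation}\label{eq:mass}
M=C_NM_0\left(\frac{T_*}{T_1}\right)^{\frac{3(N-1)}{N+4}}\left[1+O\!\left((T_1/T_*)^{5/2}\right)\right],\qquad C_N=\left(\frac{j_1}{j_N}\right)^{\frac{N+1}{N+4}}.
\end{equation}

This replaces Eq.~(\ref{eq:DMP}). The exponent is the one that the estimate $n\sim M^3$ at $H\sim M$ \cite{KT,Chung} would suggest. The coefficient is determined exactly by Eq.~(\ref{eq:exact}) and is bounded in Table~\ref{tab}. For $N=3$, for example,
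\begin{equation}
M\simeq(4.9\text{--}6.1)\times10^{11}\ {\rm GeV}\left(\frac{10^{10}\ {\rm GeV}}{T_1}\right)^{6/7}.
\end{equation}
In this case a mass below the reduced Planck mass requires $T_1\gtrsim150$ GeV, far above the limit from nucleosynthesis.

\section{Constraints on the Mass in General Cosmologies}\label{sec:floor}

Finally, consider any history with $a(0)=0$ and $a'\geq0$ that ends in radiation domination. We require only that $\mu'$ have bounded variation on $[0,\infty)$, and we define its total rise,
\begin{equation}
\gamma_+=\mu'(0)+\int_0^\infty\max(\mu'',0)\,d\tau ,
\end{equation}
counting upward jumps if there are any.

The massless vacuum, with vector $\bm e(0)=(1,0,0)$, lies on the equator. If $\Theta$ is the angle between it and $\bm b(0)$, its occupation number is $\sin^2(\Theta/2)$, and so $f\leq\sin^2(\Theta/2)$. We bound $\Theta$ with two unit trial vectors.

The choice $\bm r=\bm e$ gives $\Theta\leq\int\theta'd\tau=\pi/2$. Bounds of this kind go back to Parker \cite{Parker}, but alone they give a divergent number density.

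The choice $\bm r=(\bm e+\phi\,\bm e_2)/\sqrt{1+\phi^2}$ cancels the third component of Eq.~(\ref{eq:defect}), and leaves a vector of length $|\phi'|/(1+\phi^2)$. At $\tau=0$ this $\bm r$ makes an angle $\arctan\phi(0)$ with $\bm e(0)$. Since $\phi\to0$ at late times,
\begin{equation}
\Theta\leq\phi(0)+\int_0^\infty|\phi'|\,d\tau=2\phi(0)+2\int_0^\infty\max(\phi',0)\,d\tau\leq\frac{\gamma_+}{p^2}.
\end{equation}
In the last step we used Eq.~(\ref{eq:phi}) and the fact that $p/\omega^3$ decreases from its initial value $1/p^2$.

The two bounds cross at $p_*=\sqrt{2\gamma_+/\pi}$. Using $f\leq1/2$ below $p_*$ and $f\leq\gamma_+^2/(4p^4)$ above it,
\begin{equation}
J\leq\left(\frac16+\frac{\pi^2}{16}\right)p_*^3<0.398\,\gamma_+^{3/2}.
\end{equation}
Eq.~(\ref{eq:relic}) then gives, for every such history,
\begin{equation}\label{eq:general}
M\geq0.317\,M_0\left(\frac\gamma{\gamma_+}\right)^{3/5}.
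\end{equation}

The Friedmann equations imply $a''=\frac{4\pi G_{\rm N}}3(1-3w)\rho a^3$, where $w$ is the ratio of total pressure to total energy density $\rho$. If $w\leq1/3$ at all times, $\mu'$ never decreases and $\gamma_+=\gamma$. In that case
\begin{equation}\label{eq:floor}
M\geq0.317\,M_0\simeq1.5\times10^8\ {\rm GeV}.
\end{equation}
This holds for any number of phases, for sudden or gradual transitions, and for any entropy production before the final radiation era. Pure radiation domination gives $M_0$, so the constant cannot be raised by more than a factor $3.2$.

All cosmologies of Ref.~\cite{DMP} with positive $N$ are covered, since they have $w=(2-N)/(3N)\leq1/3$. For negative $N$ the scale factor vanishes at $\tau=-\infty$ rather than at $\tau=0$. The same proof, started at $\tau=-\infty$, gives Eq.~(\ref{eq:floor}) for a field that begins there in the massless vacuum.

\section{Discussion and Conclusions}\label{sec:conclusions}

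We have found the exact spectrum of sterile neutrinos produced by a power-law, $CPT$-symmetric big bang, and bounded their number density in closed form. The DM mass is fixed by the exponent $N$ and the transition temperature $T_1$. For $T_1\ll T_*$ it exceeds the radiation value and grows as $T_1$ falls. No history with $w\leq1/3$ brings it below $0.317M_0$.

These results change the target for decay searches. The interval from $10^3$ to $10^8$ GeV, where Ref.~\cite{DMP} emphasized the reach of IceCube, lies entirely below the bound. This remains so for $g_*=10.75$, where the bound is $1.2\times10^8$ GeV. If the sterile neutrino decays to $h\nu$ or $Z\nu$, the primary neutrino carries an energy $M/2$ of at least about $75$ PeV (or $60$ PeV for $g_*=10.75$). By Eq.~(\ref{eq:general}), a TeV mass would need phases stiffer than radiation, with $\gamma_+/\gamma>10^8$.

The analysis has three limits. First, we have an exact expression and two-sided bounds for $J_N$, but no closed form. Second, Eq.~(\ref{eq:mass}) was derived for a sudden transition, although Eq.~(\ref{eq:floor}) does not need one. Third, like Refs.~\cite{BFT2,DMP}, we attribute all of the DM to the vacuum state of a free field. The lower bound covers the least excited $CPT$-invariant vacuum and the massless vacuum. A more highly excited state, or an additional source such as graviton exchange \cite{BTV}, would allow a smaller mass.

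\end{document}
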